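\documentclass[11pt]{article}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newcommand{\cale}{\mathcal{E}}
\newcommand{\pspace}{\ensuremath{\mathrm{PSPACE}}}
\newcommand{\conp}{\ensuremath{\mathrm{coNP}}}
\newcommand{\online}[1]{\mbox{online-$\cale$-\textup{#1}}}

\title{The Complexity of Online Voter Control\\ via a Single Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
In online voter control, a chair sees the votes one at a time and must
decide on the spot whether to delete or add the current voter, or on
which side of a partition to put her. Hemaspaandra, Hemaspaandra, and
Rothe proved that the six resulting problems, three constructive and
three destructive, can be $\pspace$-complete for election systems with
polynomial-time winner problems, even with two candidates. Their proof
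builds four election systems. We give a short proof that uses one system
and one reduction for all six problems. The list of voters is just the
matrix of a quantified boolean formula followed by its variables. Our
system always has exactly one winner, and it also yields the known
$\conp$-completeness results for bounded deletion and addition limits.
\end{abstract}

\section{Introduction}

People and software agents alike use voting to reach joint decisions,
and whoever runs a vote may be tempted to steer it. Bartholdi, Tovey,
and Trick~\cite{BTT92} asked how hard it is, computationally, for an
election's chair to make a favorite candidate win by such means as
deleting, adding, or partitioning voters. The destructive goal of
keeping a candidate from winning was studied in~\cite{HHR07}, and the
large literature on both goals is surveyed in~\cite{FR16}.

Most of that work shows the chair all the votes in advance.
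Hemaspaandra, Hemaspaandra, and Rothe~\cite{HHR17b} introduced
\emph{online voter control}, in which the votes arrive in sequence and
the chair must succeed whatever the future votes are. Related online
models exist for manipulation~\cite{HHR14}, candidate
control~\cite{HHR17a}, and bribery~\cite{HHR22}. The main theorem
of~\cite{HHR17b} (Theorems~4.1, 4.2, and~4.5 of the arXiv version) says
that, for polynomial-time winner problems, each of the six online voter
control problems is in $\pspace$ and can be $\pspace$-complete, even with
two candidates.

To our knowledge, the proof given there is the only one in the
literature. It represents each existential variable by a pair of voters,
and has the election system check that exactly one of each pair is
present. For deletion and addition, this check uses the low-order bits
of the voters' names and their positions in sorted order. Partition
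needs a second construction, with a special candidate and a marker
voter. Each of the two systems is then altered to handle the destructive
goal.

We prove the theorem with a single system and a single reduction. Three
things make this possible.
\begin{enumerate}
\item An existential variable is one voter, whose presence is its truth
value. So there are no pairs to police, and the deletion or addition
limit plays no role.
\item There is always exactly one winner. So with two candidates the
constructive and destructive goals coincide.
\item One voter carries the formula, and the formula is false when all
voters are present. So a partitioned election returns the winner of that
voter's side, and partitioning becomes the same game as deleting.
\end{enumerate}
The conclusion is slightly stronger than the original one, since the
same system serves for all six problems and never needs an empty winner
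set. We keep from~\cite{HHR14,HHR17b} the ideas of reducing from
quantified boolean formulas, hiding a formula in a name, and reading
truth values off the voters and their votes. Our formula-carrying voter
descends from the marker voter of~\cite{HHR17b}. The only outside result
our $\pspace$-completeness proof uses is the hardness of evaluating
quantified boolean formulas.

\section{Motivation}

Imagine a club deciding on a motion under an eccentric bylaw: The motion
passes exactly if Yvonne votes and, in addition, Xavier takes part when
she votes yes and stays away when she votes no. Yvonne votes first, and
the chair, who wants the motion to pass, guards the door. The chair has
to admit Yvonne, and so has no say over the bit that Yvonne supplies.
Xavier's ballot is irrelevant, and so the bit that he supplies belongs
entirely to the chair. Thus the chair is evaluating
$(\forall y)(\exists x)[x \leftrightarrow y]$. Our election system simply
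lets a voter bring such a bylaw along in her name.

\section{Preliminaries}

Hardness refers to polynomial-time many-one reductions. It is
$\pspace$-complete~\cite{SM73} to decide the truth of a sentence
\begin{equation}\label{eq:qbf}
Q \;=\; (\forall y_1)(\exists x_1)\cdots(\forall y_\ell)(\exists x_\ell)\,[F],
\end{equation}
where $F$ is a boolean formula over these variables. (Not all of them
need occur in $F$, so any prefix can be padded to this form.) As usual,
we view $Q$ as a game in which a universal and an existential player set
the variables from left to right. If $Q$ is true, the existential player
has a strategy that makes $F$ true. Otherwise the universal player has a
strategy that makes $F$ false.

\subsection{Voter Control Types in Simultaneous Elections}

An election $(C,V)$ has a set $C$ of named candidates and a list $V$ of
voters, each with a name and a linear order on $C$, her vote. An election
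system $\cale$ assigns to each election a set of winners. In control by
\emph{deleting voters} (DV), the chair may remove up to $k$ voters. In
control by \emph{adding voters} (AV), the registered voters count, and so
do up to $k$ unregistered voters of the chair's choosing. In control by
\emph{partition of voters} (PV), the chair splits $V$ into a left and a
right side, and each side holds an election over $C$. The winners from
both sides then meet in a runoff in which all of $V$ votes, with the
votes restricted to those candidates.

\subsection{Online Voter Control in Sequential Elections}

We use the model of~\cite{HHR17b}. An instance gives $C$, the voters'
names in voting order, a current voter $u$ and her vote, the chair's
decisions about the voters before $u$, and the votes of those among them
who count. It also gives the chair's preference order $\sigma$ on $C$ and
a distinguished candidate $d$. For DV and AV it gives the limit $k$,
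which covers past decisions too. For AV it says who is registered, and
$u$ must be unregistered.

The chair first decides about $u$. Then each later voter in turn reveals
a vote, and the chair irrevocably decides about that voter (unless, in
AV, she is registered). The \emph{constructive} goal (CC) is that some
candidate $c \geq_\sigma d$ wins. The \emph{destructive} goal (DC) is
that no candidate $c \leq_\sigma d$ wins. The question is whether the
chair has a strategy that reaches her goal against all choices of the
later votes. This defines the six problems \online{CCDV}, \online{DCDV},
\online{CCAV}, \online{DCAV}, \online{CCPV}, and \online{DCPV}.

\section{General Upper and Lower Bounds}

\begin{theorem}\label{thm:upper}
If $\cale$ has a polynomial-time winner problem, then all six problems
are in $\pspace$.
\end{theorem}

\begin{proof}
The game between the chair and the voters has at most two moves per
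voter, each of polynomial length, and a finished play is judged by
computing at most three winner sets. Depth-first search evaluates such a
game in polynomial space.
\end{proof}

From here on, $\cale$ is the following election system. Fix an encoding
of the variables $x_0,x_1,\ldots$ and $y_1,y_2,\ldots$ as voter names, and
of each boolean formula $\varphi$ over them as a name
$\langle\varphi\rangle$ that is not the name of any variable. In an
election $(C,V)$ with $C \neq \emptyset$, let $a$ be the
lexicographically first candidate and $b$ the last. Say that $V$
\emph{supports} $\varphi$ if each $y_i$ occurring in $\varphi$ names a
voter in $V$, and $\varphi$ is true under the assignment
\begin{align*}
x_i \text{ is true} &\iff \text{some voter in $V$ is named $x_i$},\\
y_i \text{ is true} &\iff \text{some voter in $V$ is named $y_i$ and ranks $a$ on top}.
\end{align*}
\begin{quote}
\emph{The sole winner is $a$ if $V$ supports every formula $\varphi$ for
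which $\langle\varphi\rangle$ names a voter in $V$. Otherwise the sole
winner is $b$.}
\end{quote}
Finding the winner takes at most one formula evaluation per voter, and
so polynomial time. By Theorem~\ref{thm:upper}, only hardness remains to
be shown.

\subsection{Control by Deleting and by Adding Voters}

\begin{theorem}\label{thm:da}
The problems \online{CCDV}, \online{DCDV}, \online{CCAV}, and
\online{DCAV} are $\pspace$-complete, even with two candidates.
\end{theorem}

\begin{proof}
Given $Q$ as in~\eqref{eq:qbf}, let $\Phi = F \wedge \neg x_0$. Take two
candidates $a$ and $b$, with $a$ lexicographically first, and let the
voters, in order, be
\[
\langle\Phi\rangle,\ x_0,\ y_1,\ x_1,\ \ldots,\ y_\ell,\ x_\ell .
\]
The current voter is $x_0$, and the first two voters both vote $a>b$. For
DV, the voter $\langle\Phi\rangle$ has not been deleted. For AV, she is
the only registered voter. Let $k = 2\ell+1$, so that the limit never
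constrains the chair. Let $a >_\sigma b$, with $d=a$ in the constructive
case and $d=b$ in the destructive case. Since there is exactly one
winner, both goals say that $a$ wins. This instance is computable in
polynomial time.

Let $S$ be the list of voters who end up being counted. It contains
$\langle\Phi\rangle$, and the chair freely admits or excludes each other
voter in her turn. By the definition of $\cale$, the chair succeeds
exactly if $S$ supports $\Phi$. So it suffices to show that
\begin{equation}\label{eq:key}
\text{the chair can force $S$ to support $\Phi$} \iff Q \text{ is true}.
\end{equation}
Read the vote of $y_i$ as the universal player's $i$th move ($a>b$ means
true), and the decision about $x_i$ as the existential player's $i$th
move (admission means true). These moves occur in the order of $Q$'s
prefix.

If $Q$ is true, the chair excludes $x_0$, admits every $y_i$, and decides
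about $x_1,\ldots,x_\ell$ by the existential player's winning strategy.
Then $S$ supports $\Phi$. If $Q$ is false, let the voters $y_i$ follow the
universal player's winning strategy, and let the others vote $a>b$.
Either the chair excludes some $y_i$ that occurs in $F$, or the
assignment read from $S$ makes $F$ false. In both cases $S$ does not
support $\Phi$.
\end{proof}

\subsection{Control by Partition of Voters}

\begin{theorem}\label{thm:pv}
The problems \online{CCPV} and \online{DCPV} are $\pspace$-complete, even
with two candidates.
\end{theorem}

\begin{proof}
Use the same instance, now with $\langle\Phi\rangle$ already placed on
the left, and let $S$ be the left side. No voter on the right is named by
a formula, so the right side elects $a$. If $S$ supports $\Phi$, the left
side also elects $a$, who is then alone in the runoff and wins it. If
not, the left side elects $b$, and the runoff is between $a$ and $b$. All
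voters take part in it, including $\langle\Phi\rangle$ and $x_0$, so
$\Phi$ is false there and $b$ wins. Thus the chair again succeeds exactly
if $S$ supports $\Phi$, and \eqref{eq:key} applies.
\end{proof}

This completes the proof of the main theorem. Since no ties ever arise,
the proof also covers the unique-winner model and the ties-eliminate
rule for partitions~\cite{HHR07}.

\subsection{Bounded Deletion and Addition Limits}

As a by-product we recover Theorem~4.4 of~\cite{HHR17b}. Its upper bound
is derived there from an inductive argument about alternating Turing
machines. We instead use the standard device of taking a strategy as a
certificate.

\begin{theorem}
Fix $k \geq 0$, and restrict constructive online control by deleting
voters and by adding voters to instances whose limit is at most $k$.
\begin{enumerate}
\item For every election system with a polynomial-time winner problem,
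both problems are in $\conp$.
\item For $\cale$, both are $\conp$-complete, even with two candidates.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first part, suppose there are $n$ voters. The chair's play is
described by the set $D$ of voters, from $u$ on, whom she deletes or
adds. There are at most $(n+1)^k$ legal sets $D$. The game is finite and
has perfect information, so the answer is no exactly if the later voters
have a joint winning strategy. Under a fixed strategy, a voter's vote
depends only on which voters before her are in $D$, since the intervening
votes come from the strategy itself. So a strategy can be written as a
table of at most $n(n+1)^k$ votes. An NP machine can guess this table and
check that it defeats every legal $D$.

For the second part, given a formula $F$ over $y_1,\ldots,y_\ell$, use the
constructive instance from Theorem~\ref{thm:da}, but with voters
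$\langle F\rangle, x_0, y_1,\ldots,y_\ell$ and limit $0$. For AV, register
everyone except $x_0$. The chair has no choices, and $a$ wins for all
votes exactly if $F$ is a tautology, which is $\conp$-hard to decide.
\end{proof}

\section{Conclusions and Open Questions}

All six online voter control problems contain the same game, in which
the chair selects a sublist of the voters as they arrive, and one
election system turns that game into the evaluation of a quantified
boolean formula.

Like the systems of~\cite{HHR17b}, ours looks at the voters' names. With
two candidates, some such asymmetry among voters is unavoidable unless
$\mathrm{P} = \pspace$. Indeed, if the winners depend only on $C$ and on
how often each vote is cast, then a position of the game is described by
a constant number of counters, each bounded by the number of voters.
Given a polynomial-time winner problem, backward induction then solves
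the game in polynomial time. Our proof leaves untouched the question,
raised in~\cite{HHR17b}, of whether online voter control is
$\pspace$-complete for some natural election system when the number of
candidates is unbounded.

\end{document}
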